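\documentclass{amsart}
\usepackage{amssymb,mathtools,mathrsfs,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calB}{\mathcal{B}}

\begin{document}

\title[Direct scattering for ILW]{A Short Construction of the Direct Scattering
Transform for the Intermediate Long Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Perry and Wu on direct scattering for the
Intermediate Long Wave (ILW) equation. The theorem comprises existence and uniqueness
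of the Jost solutions, finiteness and simplicity of the discrete spectrum, the nonlocal
Riemann--Hilbert problem, and the reconstruction formula. Our proof uses the maximum
principle in the spectral parameter and one energy identity. It also removes the small
norm hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and main results}
At unit depth, the Intermediate Long Wave equation (ILW) reads
\begin{equation}\label{ILW}
u_t+u_x+2uu_x+Tu_{xx}=0,\qquad T=i\coth D,\quad D=\tfrac1i\partial_x .
\end{equation}
It models internal waves in a stratified fluid \cite{KKD}, and lies between the
Korteweg--de Vries (KdV) and Benjamin--Ono equations. Its formal inverse scattering
theory is due to Satsuma, Ablowitz and Kodama \cite{SAK,KAS}.

Rigorous results are much more recent than their counterparts for KdV \cite{DT}. After
initial work of Klipfel \cite{Klipfel}, Perry and Wu \cite{PW} constructed the whole
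direct scattering transform for small potentials. Harrop-Griffiths, Killip and
Vi\c{s}an \cite{HGKV} obtained conservation laws from a perturbation determinant, which
Killip, Vi\c{s}an and Wu \cite{KVW} related to the transmission coefficient for
$u\in C_0^\infty$. The purpose of this paper is to give a short, self-contained proof of
the main result of \cite{PW}, which we now describe.

The Lax operator is $L_u=e^D(D-u)e^D$, defined by its quadratic form in
Section~\ref{sec:bound}. The equation $L_u\varphi=\eta\varphi$ is read as
$(D-u)\varphi(x-i)=\eta\varphi(x+i)$. With $\eta=-\zeta e^{-2\zeta}$ and
$\varphi(z)=e^{-i\zeta z}m(z+i)$, it becomes
\begin{equation}\label{spec}
Dm(x)-\zeta\,[m(x)-m(x+2i)]=u(x)m(x).
\end{equation}
As in \cite[Section 5]{PW}, a \emph{solution} is a function in the sum of Hardy spaces
$\calH=\mathbb H^2(S)+\mathbb H^\infty(S)$ on the strip $S=\{0<\imag z<2\}$ whose
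boundary values satisfy \eqref{spec}. Put
\[
p(\xi,\zeta)=\xi-\zeta(1-e^{-2\xi}),\qquad
Z(\xi)=\frac{\xi}{1-e^{-2\xi}}=\Big(\int_0^2e^{-s\xi}\,ds\Big)^{-1}.
\]
The map $Z$ is an increasing bijection from $\R$ to $(0,\infty)$. For $k>0$ we define
$\lambda\in\R$ and $k^*>0$ by
\begin{equation}\label{kstar}
k=Z(\lambda),\qquad k^*=Z(-\lambda)=k-\lambda=ke^{-2\lambda}.
\end{equation}
Bound states will correspond to points of the curve
\[
\gamma=\{\zeta: 0<\imag\zeta=\tfrac12\arg\zeta\}=\{h\cot 2h+ih: 0<h<\tfrac\pi2\}.
\]
Along $\gamma$, the number $\eta=-\zeta e^{-2\zeta}=-\frac{h}{\sin 2h}e^{-2h\cot 2h}$
decreases strictly from $-\frac1{2e}$ to $-\infty$. In terms of the Lambert function,
$\zeta=-\frac12W_{-1}(2\eta)$.

\begin{theorem}\label{main}
Let $u\in L^1_1\cap L^2_1$ be real-valued.
\begin{enumerate}[\upshape(a)]
\item Let $\zeta\ne0,\frac12$. If $\imag\zeta\ge0$, then \eqref{spec} has exactly one
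solution $M_1(x,\zeta)$ tending to $1$ as $x\to-\infty$. If $\imag\zeta\le0$, it has
exactly one solution $N_1(x,\zeta)$ tending to $1$ as $x\to+\infty$. They are bounded,
with the same limits, on each line $\R+iy$, $0\le y<2$. For $k>0$, $k\ne\frac12$, there
are $\tau(k)\ne0$ and $\rho(k)$ with
\begin{equation}\label{scat}
\tau(k)M_1(x,k)=N_1(x,k)+\rho(k)e^{i\lambda x}N_1(x,k^*)
\end{equation}
and $|\tau(k)|^2+\frac{2k^*-1}{1-2k}|\rho(k)|^2=1$.

\item The essential spectrum of $L_u$ is $[-\frac1{2e},\infty)$. The rest of the
spectrum consists of finitely many simple eigenvalues
$\eta_j=-\zeta_je^{-2\zeta_j}$, $\zeta_j\in\gamma$, with eigenfunctions
$\varphi_j(x)=e^{-i\overline{\zeta_j}x}N_1(x+i,\overline{\zeta_j})$.

\item For each $x$, $N_1(x,\cdot)$ continues holomorphically from the lower half plane
to $\C\setminus([0,\infty)\cup\{\zeta_j\})$, and solves the following nonlocal
Riemann--Hilbert problem.
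\begin{enumerate}[\upshape(i)]
\item It has continuous boundary values at $k>0$, $k\ne\frac12$, and
\[
N_1(x,k+i0)-N_1(x,k-i0)=\rho(k)e^{i\lambda x}N_1(x,k^*-i0).
\]
\item Its poles are simple. With $C_j=\|\varphi_j\|_2^{-2}$ and
$\lambda_j=\zeta_j-\overline{\zeta_j}$, so that $Z(\lambda_j)=\zeta_j$,
\[
\operatorname*{Res}_{\zeta=\zeta_j}N_1(x,\zeta)
=iC_je^{\lambda_j(1+ix)}N_1(x,\overline{\zeta_j}).
\]
\item $N_1(x,\zeta)\to1$ as $\zeta\to\infty$, uniformly in $x$.
\end{enumerate}

\item If also $u'\in L^2_1$, then
\[
u(x)=-2\real\lim_{\zeta\to\infty}\zeta\,(N_1(x,\zeta)-1),
\]
and the limit is uniform in $x$.
\end{enumerate}
\end{theorem}

These are the results announced in \cite[Section 1.1]{PW}. They are proved there for $u$
small in $L^1_1\cap L^2_1$, with additional smallness in $L^\infty$ for (b) and in a
weighted space $H^{2,2}$ for (d). Finiteness of the discrete spectrum is proved there
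for all real $u\in L^1_2\cap L^\infty$. Each of these hypotheses implies ours. The time
evolution of the data $\{\rho,\zeta_j,C_j\}$ is derived in Appendix~\ref{app}. We do not
revisit the supplementary results of \cite{PW}, such as genericity, the differentiability
of $\rho$, and the recovery of $\tau$ from $\rho$.

\begin{remark}
The Jost solutions of $L_u$ itself are $e^{-ikx}_{-\infty}=e^{-ikx}M_1(x+i,k)$ and
$e^{-ikx}_{+\infty}=e^{-ikx}N_1(x+i,k)$. For them, \eqref{scat} reads
$\tau e^{-ikx}_{-\infty}=e^{-ikx}_{+\infty}+e^{-\lambda}\rho\,e^{-ik^*x}_{+\infty}$. The
introduction of \cite{PW} omits the factor $e^{-\lambda}$. Our $\rho$ is the coefficient
that is defined in \cite[Section 7]{PW} and appears in their jump relation.
\end{remark}

The proof rests on two observations.

First, we integrate the Green's function along $\imag\xi=-\frac\pi2$, where
$\imag p\le-\frac\pi2$ for every $\zeta$ in the closed upper half plane. Regularity in
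$\zeta$ is then immediate, and the maximum principle reduces all uniform bounds to real
$\zeta$, where the relevant zeros of $p$ are just $0$ and $\lambda$. This replaces the
Riemann surface of $Z^{-1}$ and the region-by-region estimates of \cite[Section 4]{PW}.

Second, a real potential drops out of the imaginary part of the equation, even after
conjugation by an exponential. On the line $\imag\xi=-\frac\pi2$ this gives an a priori
bound for potentials of any size. On the line $\imag\xi=\frac12\arg\zeta$ it forces the
poles of $N_1$ onto $\gamma$. As a result we need no Fredholm theory, no convergence of
spectra under approximation of $u$, and no Birman--Schwinger expansion.

The framework is that of \cite{KAS,PW}. The integral equations, the one-sided weights,
and the algebra of Section~\ref{sec:coeff} and Appendix~\ref{app} come from there,
although we prove everything that we use. The closest relative of the second observation
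is in \cite{KVW}. There, for $u\in C_0^\infty$ and away from the spectrum, Jost-like
solutions are obtained from the resolvent of the self-adjoint operator $p(D,\frac12)-u$
used in \cite{HGKV}. A contour shift also identifies the Green's function, less its pole
term, with an exponential conjugate of a free resolvent. Our use of the line
$\imag\xi=\frac12\arg\zeta$ amounts to the self-adjointness of that operator. The
truncated weights in Lemma~\ref{decay} are Agmon's device \cite{Agmon}, and
Proposition~\ref{finite} adapts a classical variational argument for bounds of Bargmann
type \cite{Bargmann}.

\subsection{Notation}
Throughout, $u\in L^1_1\cap L^2_1$ is real-valued. We write
\[
\hat f(\xi)=\int_\R e^{-ix\xi}f(x)\,dx,\qquad
\langle f,g\rangle=\int_\R f\bar g\,dx,\qquad x_\pm=\max(0,\pm x),
\]
and use the following spaces and norms.
\medskip

\begin{tabular}{@{}l@{\qquad}l@{}}
$L^p_\mu$ & $\|(1+|x|)^\mu f\|_p$\\
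$X$ & $\|f\|_1+\|f\|_2$\\
$Y$ & $\|(1+x_-)f\|_1+\|f\|_2$\\
$B$ & $\|(1+x_+)^{-1}f\|_\infty$
\end{tabular}
\medskip

\noindent
Note that $L^2_1\subset X$, that $C_0^\infty$ is dense in $X$ and $Y$, and that
\begin{equation}\label{mult}
\|um\|_Y\le\|u\|_{L^1_1\cap L^2_1}\|m\|_B .
\end{equation}

\section{The Green's function}

\subsection{Zeros of the symbol}

\begin{lemma}\label{zeros}
If $k\in\R$, the zeros of $p(\cdot,k)$ in $|\imag\xi|\le\frac\pi2$ are $0$ and, when
$k>0$, $\lambda$. If $\imag\zeta>0$, the only zero of $p(\cdot,\zeta)$ in
$-\frac\pi2\le\imag\xi\le\frac12\arg\zeta$ is $0$.
\end{lemma}

\begin{proof}
A zero $\xi\ne0$ satisfies $Z(\xi)=\zeta$. If $0<\imag\xi\le\frac\pi2$ and $0<s<2$, then
$e^{-s\xi}$ lies in the open convex sector $\{-2\imag\xi<\arg z<0\}$. So does its
integral $1/Z(\xi)$, and hence $0<\arg Z(\xi)<2\imag\xi$. Both claims follow, since
$Z(\bar\xi)=\overline{Z(\xi)}$.
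\end{proof}

In any horizontal strip, $|p|\ge\frac12|\xi|$ for large $|\xi|$, locally uniformly in
$\zeta\ne0$; and $p(\xi,0)=\xi$. So if $p(\cdot,\zeta)$ has no zero on $\R+ih$, then
$1/p\in L^2\cap L^\infty$ on that line, and Plancherel's theorem defines
\[
G_h(x,\zeta)=\frac1{2\pi}\int_{\R+ih}\frac{e^{ix\xi}}{p(\xi,\zeta)}\,d\xi,
\qquad e^{hx}G_h\in L^2 .
\]
The line may be moved by the residue theorem, as one sees by convolving with a function
in $C_0^\infty$. Define
\[
G_L=G_{-\pi/2}\quad(\imag\zeta\ge0),\qquad
G_R=\begin{cases}G_{\pi/2}&(\imag\zeta\le0),\\ G_{(\arg\zeta)/2}&(\imag\zeta>0).\end{cases}
\]
By Lemma~\ref{zeros} these are the Green's functions of \cite{PW}, with $G_L$ taken at
$k+i0$ and $G_R$ at $k-i0$ when $k>0$. Since $\partial_\xi p(0,\zeta)=1-2\zeta$ and
$\partial_\xi p(\lambda,k)=1-2k^*$, we have for $\imag\zeta\ge0$, $\zeta\ne\frac12$,
\begin{equation}\label{GL-GR}
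G_L-G_R=E(x,\zeta):=\begin{cases}
\dfrac{i}{1-2k}+\dfrac{ie^{i\lambda x}}{1-2k^*}&\text{if }\zeta=k>0,\\[2ex]
\dfrac{i}{1-2\zeta}&\text{otherwise.}\end{cases}
\end{equation}
Moreover,
\begin{equation}\label{sym}
G_R(x,\bar\zeta)=\overline{G_L(-x,\zeta)}\qquad(\imag\zeta\ge0).
\end{equation}
The \emph{reflection} $m(z)\mapsto\overline{m(-\bar z)}$, $u(x)\mapsto u(-x)$,
$\zeta\mapsto\bar\zeta$ preserves \eqref{spec}. By \eqref{sym}, it turns each statement
about $G_L$ for $\imag\zeta\ge0$ into one about $G_R$ for $\imag\zeta\le0$.

\subsection{\texorpdfstring{Estimates uniform in $\zeta$}{Estimates uniform in zeta}}
For $t\in\R$ we have $p(t-\frac{i\pi}2,\zeta)=t-\frac{i\pi}2-\zeta(1+e^{-2t})$. Thus
\begin{equation}\label{sign}
\imag p(t-\tfrac{i\pi}2,\zeta)\le-\tfrac\pi2\qquad(\imag\zeta\ge0).
\end{equation}

\begin{proposition}\label{green}
There is an absolute constant $C$ such that for $\imag\zeta\ge0$,
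\begin{align}
\|e^{-\pi x/2}G_L\|_2&\le C,\label{G1}\\
\big\||G_L|*|f|\big\|_B&\le C\|f\|_Y,\label{G2}\\
\big\||G_L|*|f|\big\|_\infty&\le C\big(1+|1-2\zeta|^{-1}\big)\|f\|_X.\label{G3}
\end{align}
For fixed $x$, $(G_L*f)(x)$ is holomorphic in $\imag\zeta>0$ if $f\in X$, and continuous
in $\imag\zeta\ge0$ if $f\in Y$.
\end{proposition}

\begin{proof}
Let $r(t)=\real p(t-\frac{i\pi}2,\zeta)$. Then $r'(t)=1+2e^{-2t}\real\zeta$, so
$|r'|\ge\frac12$ outside an interval of length $\frac12\log3$. Using $r$ as the variable
on the two remaining half lines gives $\int(r^2+\frac{\pi^2}4)^{-1}dt\le C$. With
\eqref{sign}, this proves \eqref{G1}.

Next let $\zeta=k\ne\frac12$ be real. By \eqref{GL-GR},
\[
G_L=E\,1_{x>0}+\big(G_L1_{x<0}+G_R1_{x>0}\big),
\]
and the term in parentheses is bounded in $L^2$ by \eqref{G1} and \eqref{sym}. If
$k\le0$, or if $k>0$ and $|\lambda|\ge1$, then $|E|\le C$. If $|\lambda|<1$, then
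$Z(\lambda)=\frac12+\frac\lambda2+O(\lambda^2)$ gives
$E=i(e^{i\lambda x}-1)/\lambda+O(1)$. In every case
\[
|E(x,k)|\le C+C\min\big(|x|,|1-2k|^{-1}\big).
\]
As $1+(x-y)_+\le(1+x_+)(1+y_-)$, we obtain \eqref{G2} and \eqref{G3} for such $\zeta$.

Now fix $x$ and $f\in C_0^\infty$, and consider
\begin{equation}\label{Gf}
\Phi(\zeta)=(G_L*f)(x)=\frac1{2\pi}\int_{\R-i\pi/2}
\frac{e^{ix\xi}\hat f(\xi)}{p(\xi,\zeta)}\,d\xi .
\end{equation}
By \eqref{sign} and dominated convergence, $\Phi$ is continuous on $\imag\zeta\ge0$, is
holomorphic inside, and tends to $0$ at infinity. The maximum principle, applied to
$\Phi$ and to $\frac{1-2\zeta}{\zeta+i}\Phi$, extends both bounds on $|(G_L*f)(x)|$ from
the real axis to the half plane.

Since $G_L\in L^2_{\mathrm{loc}}$, these bounds hold for all compactly supported
$f\in L^2$. The norms depend only on $|f|$, so we may choose the phase of $f$ freely.
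Monotone convergence then gives \eqref{G2} and \eqref{G3}. The last assertion follows by
density.
\end{proof}

\subsection{\texorpdfstring{Continuation in $x$ and large $\zeta$}{Continuation in x and large zeta}}

\begin{lemma}\label{strip}
Let $\imag\zeta\ge0$, $\zeta\ne0,\frac12$, and let $g=G_L*f$ with $f\in X$. Then
$p\hat g=\hat f$ in $\mathcal D'(\R)$, and $g'\in L^2+L^\infty$. Moreover, $g$ extends to
a function in $\calH$ that is continuous for $0\le\imag z<2$. For $0\le y<2$, $g(x+iy)$
is bounded in $x$ and tends to $0$ as $x\to-\infty$. If $\hat f\in L^1$, then
$g\in\mathbb H^\infty(S)$.
\end{lemma}

\begin{proof}
If $f\in C_0^\infty$, then $g$ is continuous and $|g|\le C_{f,\zeta}\min(1,e^{\pi x/2})$.
Lemma~\ref{zeros} gives $G_L=G_{-\epsilon}$ for small $\epsilon>0$, so
$p(\xi-i\epsilon,\zeta)\,\widehat{e^{-\epsilon x}g}(\xi)=\hat f(\xi-i\epsilon)$. Letting
$\epsilon\to0$ yields $p\hat g=\hat f$. By \eqref{G3} and density, this equation, the
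continuity of $g$, and $g(-\infty)=0$ hold for all $f\in X$.

Take $\chi\in C_0^\infty$ equal to $1$ near the real zeros of $p$. Then $\chi(D)g$ is
entire. On $\R+iy$ it is the convolution of $g$ with the Schwartz function
$\mathcal F^{-1}(e^{-y\xi}\chi)$. So it is bounded on $\overline S$, together with its
derivative, and tends to $0$ as $x\to-\infty$.

The remainder $g-\chi(D)g$ has Fourier transform $(1-\chi)\hat f/p$, and
$(1+|\xi|+e^{-2\xi})(1-\chi)/p$ is bounded. The remainder is therefore in $H^1$, and in
$\mathbb H^2(S)$ by the Paley--Wiener theorem. Its Fourier transform on $\R+iy$ has an
integrable majorant for $y$ in a compact subset of $[0,2)$, and for $y\in[0,2]$ if
$\hat f\in L^1$. The Riemann--Lebesgue lemma finishes the proof.
\end{proof}

Let $w(\xi)=(2Z(\xi)-1)/\xi=1+\coth\xi-1/\xi$. This function is holomorphic and bounded
on $|\imag\xi|\le2$. In particular $w(D)$ is bounded on $L^2_1$ and on $H^1$.

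\begin{lemma}\label{large}
Let $\imag\zeta\ge0$, $\zeta\ne\frac12$. If $f,f'\in L^2_1$, then
\begin{equation}\label{expand}
(1-2\zeta)\,G_L*f=i\int_{-\infty}^xf\,dy+w(D)f-G_L*(w(D)Df).
\end{equation}
For every $f\in X$, $\|G_L*f\|_\infty\to0$ as $\zeta\to\infty$.
\end{lemma}

\begin{proof}
For $f\in C_0^\infty$, insert the identity $(1-2\zeta)/p=1/\xi+w-\xi w/p$ into
\eqref{Gf}. This gives \eqref{expand}, and then $\|G_L*f\|_\infty=O(1/|\zeta|)$ by
\eqref{G3}. Both assertions follow by density and \eqref{G3}.
\end{proof}

\section{Existence and uniqueness of Jost solutions}

We start with the energy identity.

\begin{lemma}\label{energy}
Suppose that $p(\cdot,\zeta)$ has no zero on $\R+ih$, and that $v=G_h*(uv+f)$, where
$v_h=e^{hx}v\in L^\infty$ and $f_h=e^{hx}f\in L^2$. Then $v_h\in L^2$ and
\[
\frac1{2\pi}\int_\R\imag p(t+ih,\zeta)\,|\widehat{v_h}(t)|^2\,dt
=\imag\langle f_h,v_h\rangle .
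\]
\end{lemma}

\begin{proof}
We have $v_h=(e^{hx}G_h)*(uv_h+f_h)$. Hence $p(t+ih,\zeta)\widehat{v_h}$ is the Fourier
transform of $uv_h+f_h\in L^2$. As $1/p$ is bounded on the line, $v_h\in L^2$. Now pair
with $\widehat{v_h}$ and note that $\langle uv_h,v_h\rangle$ is real.
\end{proof}

Let $T_Lm=G_L*(um)$. By \eqref{mult} and \eqref{G2}, $T_L$ is bounded on $B$.

\begin{proposition}\label{invert}
For $\imag\zeta\ge0$, the operator $I-T_L$ is invertible on $B$, and
\begin{equation}\label{inv}
\|(I-T_L)^{-1}\|_{B\to B}\le C_u,\qquad
\|(I-T_L)^{-1}\|_{L^\infty\to L^\infty}\le C_u\big(1+|1-2\zeta|^{-1}\big),
\end{equation}
where $C_u$ does not depend on $\zeta$.
\end{proposition}

\begin{proof}
The second bound follows from the first by \eqref{G3} and
$(I-T_L)^{-1}=I+T_L(I-T_L)^{-1}$. For small $u$, the case of \cite{PW}, the first bound
is given by the Neumann series.

In general, write $u=u_0+u_1$ with $u_0\in C_0^\infty$, and correspondingly
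$T_L=T_0+T_1$. By \eqref{G1} and \eqref{G2}, we can take $u_1$ so small that, for all
$\zeta$, $T_1$ has norm at most $\frac12$ both on $B$ and on $e^{\pi x/2}L^\infty$.
Suppose that $m=g+T_Lm$ in $B$. Then $m=m_1+v$, where
\[
m_1=\sum_{n\ge0}T_1^ng,\qquad v=\sum_{n\ge0}T_1^nT_0m .
\]
Since $u_0m$ has compact support, $T_0m$ lies in $e^{\pi x/2}L^\infty$, and so does $v$.
Also $v=T_1v+T_0m=G_L*(uv+u_0m_1)$. Lemma~\ref{energy} with $h=-\frac\pi2$ and
\eqref{sign} give
\[
\tfrac\pi2\|e^{-\pi x/2}v\|_2\le\|e^{-\pi x/2}u_0m_1\|_2\le C_u\|g\|_B .
\]
Hence $\|u_0m\|_Y\le C_u\|g\|_B$, and
\[
\|m\|_B\le2\|g\|_B+C\|u_0m\|_Y\le C_u\|g\|_B .
\]
The same argument, with the same constant, applies to $su$ for $0\le s\le1$. Thus the
operators $I-sT_L$ are uniformly bounded below, and invertibility passes from $s=0$ to
$s=1$ by Neumann series in steps of fixed length.
\end{proof}

For $\imag\zeta\ge0$ define $M_1=(I-T_L)^{-1}1$. For $\imag\zeta\le0$ define $N_1$ by
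reflection. Thus
\begin{equation}\label{MN}
M_1=1+G_L*(uM_1),\qquad N_1=1+G_R*(uN_1).
\end{equation}

\begin{proposition}\label{jost}
The following statements, and their reflections for $N_1$, hold.
\begin{enumerate}[\upshape(i)]
\item The maps $\zeta\mapsto uM_1\in Y$ and $\zeta\mapsto M_1(x,\zeta)$ are continuous on
$\imag\zeta\ge0$ and holomorphic on $\imag\zeta>0$.
\item $\|M_1-1\|_\infty\to0$ as $\zeta\to\infty$.
\item For $\zeta\ne0,\frac12$, $M_1$ is the only solution of \eqref{spec} that tends to
$1$ as $x\to-\infty$. It is bounded, with the same limit, on $\R+iy$ for $0\le y<2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $A(\zeta)f=u\,(G_L*f)$ on $Y$. For each $f\in Y$, the map
$\zeta\mapsto A(\zeta)f\in Y$ is continuous, and holomorphic in the interior, by
Proposition~\ref{green}, dominated convergence and Morera's theorem. The inverse
$(I-A)^{-1}f=f+u(I-T_L)^{-1}(G_L*f)$ is bounded on $Y$, uniformly in $\zeta$. By the
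resolvent identity, $(I-A)^{-1}f$ has the same regularity. Finally,
$uM_1=(I-A)^{-1}u$, and $M_1(x,\zeta)$ is given by \eqref{MN}.

(ii) Apply \eqref{inv} and Lemma~\ref{large} to $M_1-1=(I-T_L)^{-1}(G_L*u)$.

(iii) If $m\in\calH$, then Cauchy's theorem for $m(z)\hat\phi(z)$, $\phi\in C_0^\infty$,
shows that $m(\cdot+2i)$ has Fourier transform $e^{-2\xi}\hat m$. So \eqref{spec} is
equivalent to $p\hat m=\widehat{um}$ in $\mathcal D'$. By Lemma~\ref{strip}, $M_1$ is a
solution with the stated properties.

Conversely, let $m$ be a solution with $m(-\infty)=1$. By \eqref{spec}, both $m$ and $m'$
lie in $L^1+L^\infty$, so $m$ is bounded. The function $d=m-1-T_Lm$ satisfies
$p\hat d=0$, so it is an exponential polynomial with real frequencies. Since
$d(-\infty)=0$, it vanishes. Hence $m=M_1$.
\end{proof}

\begin{remark}
Since $M_1\in L^\infty$ and $M_1'\in L^2+L^\infty$, multiplication by $M_1$ preserves
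$L^2$ and $H^1$, and hence $H^s$ for $0\le s\le1$. So if $u\in H^s$ for some $s>\frac12$,
then $\widehat{uM_1}\in L^1$, and $M_1$ is bounded on the whole strip.
\end{remark}

\section{Scattering coefficients}\label{sec:coeff}

For $\imag\zeta\ge0$ and $k>0$, both different from $\frac12$, let
\[
a(\zeta)=1+\frac{i}{1-2\zeta}\int_\R uM_1(x,\zeta)\,dx,\qquad
b(k)=\frac{i}{1-2k^*}\int_\R e^{-i\lambda x}uM_1(x,k)\,dx .
\]
By Proposition~\ref{jost}, $a$ is continuous, is holomorphic in $\imag\zeta>0$, and tends
to $1$ at infinity. By \eqref{GL-GR},
\begin{equation}\label{MGR}
M_1=a(\zeta)+G_R*(uM_1)\qquad(\imag\zeta>0).
\end{equation}

\begin{lemma}\label{ab}
For real $k\ne\frac12$,
\begin{gather}
M_1(x,k)=a(k)N_1(x,k)+b(k)e^{i\lambda x}N_1(x,k^*),\label{MaN}\\
|a(k)|^2=1+\frac{2k^*-1}{1-2k}|b(k)|^2\ge1,\label{unit}
\end{gather}
where the terms containing $b$ are absent if $k\le0$.
\end{lemma}

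\begin{proof}
By \eqref{GL-GR}, $M_1=a+be^{i\lambda x}+G_R*(uM_1)$. By \eqref{kstar} we have
$p(\xi+\lambda,k)=p(\xi,k^*)$, and so $G_R(x,k)=e^{i\lambda x}G_R(x,k^*)$. The right side
of \eqref{MaN} therefore solves the same integral equation as $M_1$. The reflection of
Proposition~\ref{invert} gives \eqref{MaN}.

Let $f=uM_1$. The number $\langle M_1,f\rangle=\langle1+G_L*f,f\rangle$ is real. Hence,
by \eqref{sym} and \eqref{GL-GR},
\begin{align*}
0&=2\imag\langle1,f\rangle+\tfrac1i\langle E*f,f\rangle\\
&=(1-2k)\big(2\real(a-1)+|a-1|^2\big)+(1-2k^*)|b|^2 .
\end{align*}
This is \eqref{unit}, since $k$ and $k^*$ lie on opposite sides of $\frac12$.
\end{proof}

With $\tau=1/a$ and $\rho=b/a$, Proposition~\ref{jost} and Lemma~\ref{ab} prove
Theorem~\ref{main}(a).

\section{The bound states}\label{sec:bound}

On $Q=\{\varphi\in L^2: e^D\varphi\in H^{1/2}\}$ consider the form
\[
q_u(\varphi)=\frac1{2\pi}\int_\R\xi e^{2\xi}|\hat\varphi|^2\,d\xi
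-\int_\R u\,|e^D\varphi|^2\,dx .
\]
The form $q_0$ is closed, and its operator has spectrum $[-\frac1{2e},\infty)$. Sobolev's
inequality gives
\begin{equation}\label{sob}
\int_\R|u||\psi|^2\,dx\le\|u\|_2\|\psi\|_4^2
\le C\|u\|_2\int_\R|\xi|^{1/2}|\hat\psi|^2\,d\xi .
\end{equation}
So the second term of $q_u$ has relative form bound zero. It is also a compact form on
$Q$: this follows from Rellich's theorem if $u\in C_0^\infty$, and then from \eqref{sob}
in general. Adding such a term keeps a form closed and semibounded on the same domain
(the KLMN theorem) and does not change the essential spectrum (Weyl's theorem); see
\cite[Theorem X.17 and Section XIII.4]{RS}. Thus $q_u$ defines a self-adjoint operator
$L_u$ with essential spectrum $[-\frac1{2e},\infty)$.

\subsection{\texorpdfstring{Eigenvalues and zeros of $a$}{Eigenvalues and zeros of a}}
For $\eta<-\frac1{2e}$, the symbol $P_\eta(\xi)=\xi-\eta e^{-2\xi}$ is comparable to
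$1+|\xi|+e^{-2\xi}$ on $\R$. Let $K_\eta=\mathcal F^{-1}(1/P_\eta)\in L^2$, so that
$K_\eta(-x)=\overline{K_\eta(x)}$. Write $\eta=-\zeta e^{-2\zeta}$ with $\zeta\in\gamma$.
Then $p(\xi+\zeta,\zeta)=P_\eta(\xi)$, and $G_R$ is defined by the line $\R+\zeta$. This
gives the first of the formulas
\begin{equation}\label{KG}
e^{i\zeta x}K_\eta(x)=G_R(x,\zeta),\qquad
e^{i\bar\zeta x}K_\eta(x)=\overline{G_R(-x,\zeta)}
=G_R(x,\bar\zeta)+\frac{i}{1-2\bar\zeta}.
\end{equation}
The second follows from it by \eqref{GL-GR} and \eqref{sym}.

\begin{lemma}\label{eigen}
For $\eta<-\frac1{2e}$, the map $\varphi\mapsto\psi=e^D\varphi$ is a bijection from
$\ker(L_u-\eta)$ to the bounded solutions of $\psi=K_\eta*(u\psi)$.
\end{lemma}

\begin{proof}
Test the form against functions with Fourier transform in $C_0^\infty$, which are dense
in $Q$. This shows that $\varphi\in Q$ lies in the kernel exactly when
$P_\eta\hat\psi=\widehat{u\psi}$. In that case $\psi\in L^4$, so $u\psi\in L^{4/3}$ and
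$\widehat{u\psi}\in L^4$. Since $1/P_\eta\in L^{4/3}$, we get $\hat\psi\in L^1$, and
$\psi$ is bounded. Conversely, a bounded solution has
$P_\eta\hat\psi=\widehat{u\psi}\in L^2$, so $e^{-D}\psi\in Q$.
\end{proof}

\begin{lemma}\label{decay}
Let $\beta\in\R$, and suppose that convolution with $(1+e^{\beta x})|J(x)|$ is bounded
from $X$ to $L^\infty$. If $v\in L^\infty$ and $v=J*(uv)$, then
$e^{\beta x}v\in L^\infty$.
\end{lemma}

\begin{proof}
The weight $\omega_n=\min(n,e^{\beta x})$ satisfies
$\omega_n(x)\le(1+e^{\beta(x-y)})\,\omega_n(y)$. Hence
\[
\|\omega_nv\|_\infty\le C\|u\omega_nv\|_X
\le C\|1_{|x|\le R}\,ue^{\beta x}v\|_X+C\|1_{|x|>R}\,u\|_X\|\omega_nv\|_\infty .
\]
Choose $R$, independently of $n$, so that the last term can be absorbed on the left. Then
let $n\to\infty$.
\end{proof}

\begin{proposition}\label{bound}
Let $\imag\zeta_j>0$. Then $a(\zeta_j)=0$ if and only if $\zeta_j\in\gamma$ and
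$\eta_j=-\zeta_je^{-2\zeta_j}$ is an eigenvalue of $L_u$. In that case the eigenspace is
spanned by the function $\varphi_j$ of Theorem~\ref{main}, and for some $c_j\ne0$,
\begin{equation}\label{cj}
M_1(x,\zeta_j)=c_je^{i\lambda_jx}N_1(x,\overline{\zeta_j}),\qquad
a'(\zeta_j)=-ic_je^{-\lambda_j}\|\varphi_j\|_2^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $h=\frac12\arg\zeta_j$.

\emph{Step 1: zeros give eigenvalues.} If $a(\zeta_j)=0$, then $M_1=G_R*(uM_1)$ by
\eqref{MGR}. Convolution with $|G_R|$ maps $X$ to $L^\infty$ by \eqref{GL-GR} and
\eqref{G3}, and $e^{hx}G_R\in L^2$. So $e^{hx}M_1$ is bounded by Lemma~\ref{decay}. As
$\zeta_je^{-2ih}$ is real,
\[
\imag p(t+ih,\zeta_j)=h-\imag\zeta_j\qquad\text{for all }t\in\R .
\]
Lemma~\ref{energy} with $f=0$ forces $h=\imag\zeta_j$, that is, $\zeta_j\in\gamma$. By
\eqref{KG}, the bounded function $e^{-i\zeta_jx}M_1$ solves $\psi=K_{\eta_j}*(u\psi)$. So
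$\eta_j$ is an eigenvalue.

\emph{Step 2: eigenvalues give zeros.} Let $\zeta_j\in\gamma$ and $K=K_{\eta_j}$, and let
$\psi\ne0$ be a bounded solution of $\psi=K*(u\psi)$. By \eqref{KG},
$e^{\mp hx}|K(x)|=|G_R(\pm x,\zeta_j)|$. Lemma~\ref{decay} with $\beta=\mp h$ shows that
$m=e^{i\zeta_jx}\psi$ and $n=e^{i\overline{\zeta_j}x}\psi$ are bounded. By \eqref{KG} and
\eqref{GL-GR},
\begin{align*}
m&=G_R(\cdot,\zeta_j)*(um)=\text{const}+G_L(\cdot,\zeta_j)*(um),\\
n&=\frac{i}{1-2\overline{\zeta_j}}\int_\R un\,dx+G_R(\cdot,\overline{\zeta_j})*(un).
\end{align*}
By Proposition~\ref{invert} and its reflection, $m$ and $n$ are nonzero multiples of
$M_1(\cdot,\zeta_j)$ and $N_1(\cdot,\overline{\zeta_j})$. So the eigenvalue is simple,
and $a(\zeta_j)=0$ by \eqref{MGR}. Normalize $\psi$ so that
$n=N_1(\cdot,\overline{\zeta_j})$. Then
\begin{equation}\label{norm}
M_1(x,\zeta_j)=c_je^{i\zeta_jx}\psi,\qquad
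\langle1,un\rangle=i(1-2\zeta_j),\qquad
e^{-D}\psi=e^{\overline{\zeta_j}}\varphi_j ,
\end{equation}
where $c_j\ne0$. The last formula is the analytic continuation of
$\psi=e^{-i\overline{\zeta_j}x}n$ to $\R+i$. It remains to compute $a'(\zeta_j)$.

\emph{Step 3: the derivative.} By \eqref{KG},
$\langle G_R(\cdot,\zeta_j)*f,un\rangle=\langle f,n\rangle$ for $f\in X$. Pair
\eqref{MGR} with $un$ and use this with $f=uM_1(\cdot,\zeta)$. The result is
\begin{equation}\label{adiff}
i(1-2\zeta_j)\,a(\zeta)
=-\big\langle[G_R(\cdot,\zeta)-G_R(\cdot,\zeta_j)]*(uM_1(\cdot,\zeta)),\,un\big\rangle .
\end{equation}
By Proposition~\ref{green} and Cauchy's estimates, convolution with $G_R$ is holomorphic
in $\zeta$ in the operator norm from $X$ to $L^\infty$. For $\zeta$ near $\zeta_j$, $p$
has no zero in a thin strip about $\R+\zeta_j$. So $G_R=e^{i\zeta x}K_\eta$ still holds,
with $\eta=-\zeta e^{-2\zeta}$ now complex, and $K_\eta\in L^2$ is holomorphic in $\eta$.
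Divide \eqref{adiff} by $\zeta-\zeta_j$ and let $\zeta\to\zeta_j$. With $g=u\psi$, we get
\[
i(1-2\zeta_j)\,a'(\zeta_j)
=-c_j\big\langle\big(ixK+(2\zeta_j-1)e^{-2\zeta_j}\partial_\eta K\big)*g,\,g\big\rangle .
\]
Convolution with $K$ is symmetric and $K*g=\psi$. Therefore
\[
\langle(xK)*g,g\rangle=\langle x\psi,u\psi\rangle-\langle xu\psi,\psi\rangle=0 .
\]
The symbol of $\partial_\eta K$ is $e^{-2\xi}/P_\eta^2$, so by \eqref{norm}
\[
\langle\partial_\eta K*g,g\rangle=\|e^{-D}\psi\|_2^2
=e^{\zeta_j+\overline{\zeta_j}}\|\varphi_j\|_2^2 .
\]
This proves \eqref{cj}.
\end{proof}

\subsection{Finiteness of the discrete spectrum}

\begin{proposition}\label{finite}
The spectral subspace of $L_u$ for $(-\infty,-\frac1{2e})$ is finite-dimensional.
\end{proposition}

\begin{proof}
For $\varphi\in Q$ let $m=e^{ix/2}e^D\varphi$. Then
\[
q_u(\varphi)+\tfrac1{2e}\|\varphi\|_2^2
=\frac1{2\pi}\int_\R p(\xi,\tfrac12)|\hat m|^2\,d\xi-\int_\R u|m|^2\,dx .
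\]
The function $p(\cdot,\frac12)$ is convex with a double zero at $0$, so
$p(\xi,\frac12)\ge c\,\xi^2/(1+|\xi|)$. Split $m=m_0+m_\infty$ into the frequencies
$|\xi|\le R$ and $|\xi|>R$, and use $|m|^2\le2|m_0|^2+2|m_\infty|^2$. By \eqref{sob}, we
can fix $R$ so large that the total contribution of $m_\infty$ is nonnegative. Then for
some $c_R>0$,
\[
q_u(\varphi)+\tfrac1{2e}\|\varphi\|_2^2\ge c_R\|m_0'\|_2^2-2\int_\R|u||m_0|^2\,dx .
\]
If $m_0$ vanishes on a finite set $F$, then $|m_0(x)|^2\le\dist(x,F)\|m_0'\|_2^2$. Take
$F=\frac1n\mathbb Z\cap[-n,n]$. Since $u\in L^1_1$, dominated convergence gives
$2\int\dist(x,F)|u|\,dx\le c_R$ for large $n$. Thus
$q_u(\varphi)\ge-\frac1{2e}\|\varphi\|_2^2$ on a subspace of $Q$ of codimension at most
$\#F$. That subspace meets the spectral subspace only in $0$.
\end{proof}

Propositions~\ref{bound} and~\ref{finite} prove Theorem~\ref{main}(b).

\section{The Riemann--Hilbert problem}

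\begin{proof}[Proof of Theorem~\ref{main}{\upshape(c)}]
For $\imag\zeta>0$ set $N_1=M_1/a$. By \eqref{MGR}, this function again solves
$N_1=1+G_R*(uN_1)$, which is the equation that defines it in \cite{PW}. By
Proposition~\ref{jost}(i) and Lemma~\ref{ab}, it has the continuous boundary value
\[
N_1(x,k+i0)=N_1(x,k)+\rho(k)e^{i\lambda x}N_1(x,k^*)
\]
at every real $k\ne\frac12$, the last term being absent for $k\le0$. From below, the
boundary value is $N_1(x,k)$. Morera's theorem gives holomorphy across $(-\infty,0)$, and
we have (i). By Proposition~\ref{bound}, the zeros of $a$ are exactly the $\zeta_j$. They
are simple, and
\[
\operatorname*{Res}_{\zeta=\zeta_j}N_1=\frac{M_1(x,\zeta_j)}{a'(\zeta_j)}
=iC_je^{\lambda_j(1+ix)}N_1(x,\overline{\zeta_j}).
\]
This is (ii). Finally, (iii) follows from Proposition~\ref{jost}(ii), its reflection, and
$a\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\upshape(d)}]
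Let $\zeta\to\infty$ with $\imag\zeta\ge0$, and put $f=uM_1$. We have
$(1+|x|)u\in L^2\cap L^\infty$ by hypothesis, and $M_1'\in L^2+L^\infty$ by
Lemma~\ref{strip}. So $f,f'\in L^2_1$. Then $M_1'=G_L*f'$ is bounded, and
\[
M_1'=(I-T_L)^{-1}\big[G_L*u'+G_L*(u'(M_1-1))\big].
\]
By \eqref{inv}, \eqref{G3}, Lemma~\ref{large} and Proposition~\ref{jost}(ii),
$\|M_1'\|_\infty\to0$. Hence $f\to u$ and $f'\to u'$ in $L^2_1$. In particular $w(D)Df$
converges in $X$, so the last term of \eqref{expand} tends to $0$ uniformly. Thus,
uniformly in $x$,
\[
(1-2\zeta)(M_1-1)\to w(D)u+i\int_{-\infty}^xu\,dy,\qquad
(1-2\zeta)(a-1)\to i\int_\R u\,dy .
\]
Since $N_1=M_1/a$, it follows that
\[
(1-2\zeta)(N_1-1)\to w(D)u-i\int_x^\infty u\,dy .
\]
Reflecting the limit for $M_1$ gives the same result for $\imag\zeta\le0$. The symbol
$w-1$ is real and odd, so $(w(D)-1)u$ is purely imaginary. The real part of the limit is
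therefore $u(x)$.
\end{proof}

\appendix
\section{Time evolution of the scattering data}\label{app}

For completeness we include the usual Lax pair computation; compare
\cite[Appendix A]{PW}.

\begin{proposition}
Let $u$ be a real solution of \eqref{ILW} that is $C^1$ in $t$ with values in the
Schwartz space. Then $a$ and the $\zeta_j$ do not depend on $t$, and
\[
\rho(k,t)=\rho(k,0)\,e^{i(k^*-k)(1-k-k^*)t},\qquad
C_j(t)=C_j(0)\,e^{2\imag[\zeta_j(1-\zeta_j)]t}.
\]
\end{proposition}

\begin{proof}
The Schwartz function $V=Tu_x+iu_x=-2Z(D)u$ extends to $\mathbb H^\infty(S)$, with
$V(x+2i)=V(x)-2iu_x$. Let
\[
\Lambda=D-u-\zeta,\qquad \calB_\zeta=\partial_t+iD^2+i(1-2\zeta)D+iV .
\]
By \eqref{ILW},
\[
[\Lambda,\calB_\zeta]=u_t+u_x+Tu_{xx}+2u_x(D-\zeta)=2u_x\Lambda .
\]

Fix $\zeta\ne0,\frac12$. By Proposition~\ref{invert}, the map $u\mapsto M_1\in L^\infty$
is smooth, and it commutes with translations. So all $x$-derivatives of $M_1$ and
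$\partial_tM_1$ are bounded. Each of $M_1-1$, $\partial_tM_1$, $DM_1$ and $D^2M_1$ thus
has the form $G_L*f$ with $f$ Schwartz. By Lemma~\ref{strip}, $\calB_\zeta M_1$ lies in
$\mathbb H^\infty(S)$ and tends to $0$ as $x\to-\infty$. Equation \eqref{spec} reads
$\Lambda m=-\zeta m(\cdot+2i)$, and
\[
\Lambda\calB_\zeta M_1=(\calB_\zeta+2u_x)\Lambda M_1
=-\zeta\,(\calB_\zeta M_1)(\cdot+2i).
\]
So $\calB_\zeta M_1$ is a solution, and it vanishes by Proposition~\ref{jost}(iii). In
the same way $\calB_\zeta N_1=0$ for $\imag\zeta\le0$.

For any $\lambda\in\C$,
\[
\calB_\zeta\,e^{i\lambda x}
=e^{i\lambda x}\big(\calB_{\zeta-\lambda}+i\lambda(1-2\zeta+\lambda)\big).
\]
Apply $\calB_k$ to \eqref{MaN} and let $x\to+\infty$. This gives $\partial_ta=0$ and
$\partial_tb=-i\lambda(1-k-k^*)b$. By analyticity, $a(\zeta)$ is independent of $t$ in the
whole half plane, and so are $\zeta_j$ and $a'(\zeta_j)$. Applying $\calB_{\zeta_j}$ to
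the first formula in \eqref{cj} gives $\partial_tc_j=2\imag[\zeta_j(1-\zeta_j)]\,c_j$. By
the second formula, $C_j$ is a constant multiple of $c_j$.
\end{proof}

\end{document}
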